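\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dR}{{\mathbb R}}
\newcommand{\conv}{{\rm conv}}

\begin{document}

\title{A Characterization of Bounded Computational Capacity Equilibrium Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider repeated games in which the players randomize over finite automata and pay for every state,
and we determine the limit set of equilibrium payoffs as the price of a state vanishes.
For any number of players, this set consists of the feasible payoffs that give each player at least her
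{\em correlated} min-max value, provided some feasible payoff gives every player more than that value.
The proviso cannot be dropped.
Hern\'andez and Solan \cite{HS} proved one inclusion, for two players and for the min-max value in pure strategies.
Under the proviso, costly memory therefore leaves the set of Nash equilibrium payoffs unchanged
when there are two players, and it can strictly enlarge this set when there are three.
\end{abstract}

\section{Introduction}

The folk theorem rests on threats that are never carried out.
If a player has to pay for the ability to carry out a threat, she is tempted to give up this ability,
and the equilibrium unravels.
It is therefore natural to ask which payoffs survive when strategies are costly to implement.

Two lines of research measure the complexity of a strategy by the number of states of an automaton that implements it.
In the first, the number of states is bounded in advance
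(Neyman \cite{N85}, \cite{N97}, \cite{N98}, Ben-Porath \cite{B93}, Papadimitriou and Yannakakis \cite{PY94}).
In the second, it enters the players' preferences
(Rubinstein \cite{R86}, Abreu and Rubinstein \cite{AR88}, and recently Muhammad and Joseph \cite{MJ26}).
Abreu and Rubinstein showed that when two players choose pure automata,
their equilibrium actions are in one-to-one correspondence, so that the folk theorem fails.

Hern\'andez and Solan \cite{HS} let the players randomize over automata, and charge them $c$ per state.
They call a limit of equilibrium payoffs, as both $c$ and the total cost of memory vanish,
a {\em Bounded Computational Capacity} (BCC) equilibrium payoff.
They prove that in two-player games every feasible vector that exceeds the min-max values in {\em pure} strategies is such a payoff.
They leave open whether mixed punishments can be sustained,
whether a BCC equilibrium payoff has to be a Nash equilibrium payoff,
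and what happens with more than two players.
Baskov \cite{Ba17}, \cite{Ba19} transferred the concept to zero-sum games,
and proved that there it selects the value of the one-shot game.

Our main result answers the three questions.
Let $w_i$ be the lowest payoff to which the other players can hold player $i$ in the one-shot game when they may correlate their actions.
If some feasible vector exceeds $w$ in all coordinates,
then the BCC equilibrium payoffs are exactly the feasible vectors $x \geq w$.
With two players, $w_i$ is the min-max value in mixed strategies.
With more players it may be lower than that value,
although the players randomize independently, all actions are public, and everyone pays the same price for memory.

The difficulty is that the equilibrium must be exact: no player may be able to spare even one state.
In our construction the players begin by reciting a long word together.
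The number of states needed for the recital can be computed exactly, and the equilibrium automata have no other states.
All their remaining tasks are carried out by transitions that the recital leaves unused, at secret random locations.
Punishments are taken from a fixed library of random words.
Each punisher stores a small part of the library.
A deviator does not know in advance which word she will face, and she cannot afford to prepare for a significant fraction of them.

Several ingredients come from earlier work.
The use of coordinated play to fill the memory, and of mixing to conceal re-used states, is taken from \cite{N98} and \cite{HS}.
Opening messages that select the subsequent play appear in \cite{PY94} and \cite{N98}.
The estimates for random words in Section \ref{sec random} follow the method of \cite{B93} and \cite{N97}.
Bavly and Neyman \cite{BN14} showed that players can conceal correlation from a bounded opponent with the help of a stronger player,
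and Bavly and Peretz \cite{BP19} bounded the extent of concealed correlation; in both papers the memory bounds are exogenous.
Gossner \cite{G98} and Halpern, Pass and Seeman \cite{HPS} obtain correlated punishments from cryptographic assumptions.
We need no such assumption, because a polynomial gap between the punishers' effort and the deviator's,
reminiscent of Merkle \cite{M78}, is enough here.

Section \ref{sec model} contains the model, the main result, and a discussion of its hypothesis.
Section \ref{sec random} proves that BCC equilibrium payoffs are at least $w$, and provides the libraries.
Equilibria are constructed in Section \ref{sec two} for two players, and in Section \ref{sec general} for three or more.

\section{The Model and the Main Result}
\label{sec model}

We use the model of \cite{HS}, with an arbitrary number of players.

\subsection{Repeated Games}

The set of players is $I=\{1,\ldots,n\}$, with $n \geq 2$.
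Player $i$ has a finite set $A_i$ of at least two actions and a payoff function $u_i : A \to [0,1]$, where $A=\prod_j A_j$.
The restriction to $[0,1]$ only fixes the unit in which costs are measured.
We write $A_{-i}=\prod_{j\neq i}A_j$, denote by $\Delta(B)$ the set of probability distributions on $B$,
and extend functions on $A$ to distributions by taking expectations.
The game is repeated infinitely often, and actions are observed.

\subsection{Automata}

A (pure) {\em automaton} $P_i$ of player $i$ consists of a finite set of states $Q$, an initial state,
an output function $f : Q \to A_i$, and a transition function $g : Q \times A_{-i} \to Q$.
In state $q$ it plays $f(q)$, receives the actions $a_{-i}$ of the others as input, and moves to $g(q,a_{-i})$.
Its {\em size} is $|P_i|=|Q|$.
A profile $P$ of automata generates an eventually periodic play, whose long-run average payoff is denoted by $\gamma(P)\in\dR^n$.

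A {\em mixed automaton} $M_i$ is a probability distribution over automata of one common size, denoted by $|M_i|$.
The players draw their automata independently, and $\gamma(M)$ is the expectation of $\gamma(P)$.

\subsection{Bounded Computational Capacity Equilibrium}

\begin{definition}
For $c>0$, a {\em $c$-BCC equilibrium} is a Nash equilibrium of the game in which each player $i$ chooses a mixed automaton
and receives $U_i^c(M)=\gamma_i(M)-c|M_i|$.
\end{definition}

\begin{definition}
\label{def payoff}
A vector $x\in\dR^n$ is a {\em BCC equilibrium payoff} if there are $c$-BCC equilibria $M(c)$, one for each sufficiently small $c>0$,
such that $U^c(M(c))\to x$ and $c|M_i(c)|\to0$ for all $i$, as $c\to0$.
\end{definition}

To verify an equilibrium it suffices to check deviations to pure automata.
Let $F=\conv\{u(a) : a\in A\}$ be the feasible set,
and let $v_i=\min_{a_{-i}}\max_{a_i}u_i(a_i,a_{-i})$.

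\begin{theorem}[Hern\'andez and Solan]
\label{th HS}
If $n=2$, then every $x\in F$ with $x_1>v_1$ and $x_2>v_2$ is a BCC equilibrium payoff.
\end{theorem}

\subsection{The Main Result}

The {\em correlated min-max value} of player $i$ is
\[ w_i=\min_{\mu\in\Delta(A_{-i})}\max_{a_i\in A_i}u_i(a_i,\mu)
      =\max_{\alpha\in\Delta(A_i)}\min_{a_{-i}\in A_{-i}}u_i(\alpha,a_{-i}). \]
Set
\[ V=\{x\in\dR^n : x_i>w_i \hbox{ for all } i\},\qquad
\overline V=\{x\in\dR^n : x_i\geq w_i \hbox{ for all } i\}. \]

\begin{theorem}
\label{th main}
Every BCC equilibrium payoff lies in $F\cap\overline V$.
If $F\cap V\neq\emptyset$, then the set of BCC equilibrium payoffs is equal to $F\cap\overline V$.
\end{theorem}

Since $w_i\leq v_i$, Theorem \ref{th main} contains Theorem \ref{th HS}.
Its first assertion is Lemma \ref{lem necessity} below.
The second follows from the next proposition, which is proved in Sections \ref{sec two} and \ref{sec general}.

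\begin{proposition}
\label{prop main}
Let $x\in F$ and $\ep>0$ satisfy $x_i\geq w_i+5\ep$ for all $i$.
For each sufficiently small $c>0$ there is a $c$-BCC equilibrium $M$
with $\|\gamma(M)-x\|_\infty\leq\ep$ and $c|M_i|\leq\ep$ for all $i$.
\end{proposition}

Indeed, let $x\in F\cap\overline V$ and $x'\in F\cap V$.
For every $k \geq 1$ the proposition applies to $(1-\frac1k)x+\frac1k x'$ with some $\ep_k\leq\frac1k$,
and gives equilibria for all $c\leq c_k$, say.
We may assume that $c_k$ strictly decreases to 0.
Using the $k$'th family for $c\in(c_{k+1},c_k]$, we see that $x$ is a BCC equilibrium payoff.

\subsection{Comments and Discussion}

\subsubsection{On the definitions}

The definition in \cite{HS} is worded for every $c>0$.
Like the proof in \cite{HS}, Definition \ref{def payoff} concerns only small $c$, which is all that the limit depends on.

One may also let a mixed automaton contain automata of different sizes, and charge for the expected size.
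We call this the {\em variable-size model}.
Theorem \ref{th main} holds in it as well, with the same proof.

\subsubsection{Comparison with Nash equilibrium payoffs}

By the classical folk theorem, the Nash equilibrium payoffs of the repeated game are the feasible vectors
that give each player at least her min-max value in independent mixed strategies.
Suppose that $F\cap V\neq\emptyset$.

For $n=2$, Theorem \ref{th main} says that BCC equilibrium payoffs and Nash equilibrium payoffs coincide.
For example, in the game
\[ \begin{array}{|c|c|c|}\hline
1,0 & 0,1 & 0,0\\ \hline
0,1 & 1,0 & 0,0\\ \hline
0,0 & 0,0 & 3/4,\,3/4\\ \hline
\end{array} \]
we have $v_1=v_2=\frac34$, and Theorem \ref{th HS} applies to no vector.
Here $w_1=w_2=\frac3{10}$, so the BCC equilibrium payoffs form the two-dimensional set $\{x\in F : x_1,x_2\geq\frac3{10}\}$.

For $n\geq3$ every Nash equilibrium payoff is a BCC equilibrium payoff, but the converse can fail.
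Let three players have two actions each.
Let the payoff be $(1,1,0)$ if all three actions agree, and $(0,0,1)$ otherwise.
Then $w=(0,0,\frac12)$, whereas independent mixing holds player 3 only to $\frac34$.
The vector $(t,t,1-t)$ is a Nash equilibrium payoff exactly when $0\leq t\leq\frac14$,
and a BCC equilibrium payoff exactly when $0\leq t\leq\frac12$.

\subsubsection{Games in which $F\cap V$ is empty}

The hypothesis of Theorem \ref{th main} cannot be omitted.
Let two players have two actions each, let $u_1$ be 1 if the actions agree and 0 otherwise, and let $u_2\equiv0$.
Then $F\cap\overline V=[\frac12,1]\times\{0\}$.
In equilibrium player 2 buys a single state, and player 1 can match her with two states.
Hence $(1,0)$ is the only BCC equilibrium payoff.

For two players the excluded games can be treated directly.
Given $\sigma:A_2\to A_1$, let $\Pi_\sigma$ be the polyhedron of all $(\nu,c)\in\Delta(A_2)\times[0,\infty)$
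such that $\nu$ is supported on $\{b : u_2(\sigma(b),b)=\max u_2\}$, and $\sigma$ maximizes
\begin{equation}
\label{eq menu}
\sum_{b\in A_2}\nu(b)u_1(\sigma'(b),b)-c|\sigma'(A_2)|
\end{equation}
over all $\sigma':A_2\to A_1$.

\begin{proposition}
\label{prop degenerate}
If $n=2$ and $F\cap V=\emptyset$, then one of the following holds.
\begin{enumerate}
\item[(a)] $F\cap\overline V=\{w\}$.
In this case no vector other than $w$ is a BCC equilibrium payoff, and $w$ is one in the variable-size model.
\item[(b)] Some player, say player 2, has an action that always yields her $\max u_2$.
In this case the BCC equilibrium payoffs, in both models, are the vectors $\sum_b\nu(b)u(\sigma(b),b)$
such that $(\nu,0)\in\Pi_\sigma$ and $\Pi_\sigma$ contains a point with $c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $F\cap\overline V$ contains the equilibrium payoffs of the one-shot game, so it is not empty.
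Suppose that it contains $x\neq w$, say with $x_1>w_1$.
If $u_2(a)>w_2$ for some $a$, then a small step from $x$ towards $u(a)$ leads into $F\cap V$.
Hence $w_2=\max u_2$, and every action in the support of a max-min strategy of player 2 always yields $\max u_2$.

In case (a), an automaton with more than $1+1/c$ states is worse than a one-state automaton,
so the variable-size model has a $c$-BCC equilibrium by Nash's theorem.
By Lemma \ref{lem necessity}, all limit points of $\gamma$ along such equilibria lie in $F\cap\overline V=\{w\}$,
and $\liminf U_i^c\geq w_i$.
Thus the costs vanish and $U^c\to w$.

In case (b) player 2 can secure $\max u_2-c$.
In equilibrium she therefore repeats one action $b$, drawn from some $\nu$, and obtains the average payoff $\max u_2$ with probability 1.
The automaton $P^{\sigma'}$ that answers the last input $b$ by $\sigma'(b)$ has $|\sigma'(A_2)|$ states and utility (\ref{eq menu}).
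Given any $P_1$, let $\sigma(b)$ be the best action for player 1 against $b$
among those that $P_1$ plays infinitely often when $b$ is repeated.
Then $P^\sigma$ is no larger than $P_1$ and earns at least as much.
It follows that every equilibrium yields a $\sigma$ with $(\nu,c)\in\Pi_\sigma$ and with the same utilities as $(P^\sigma,\nu)$.
It also follows that $(P^\sigma,\nu)$ is a $c$-BCC equilibrium whenever $(\nu,c)\in\Pi_\sigma$ and $c>0$.
This gives the claim, because the finitely many sets $\Pi_\sigma$ are closed and convex.
\end{proof}

We do not determine whether $w$ is attained in case (a) when sizes must be equal,
and we do not characterize the games with $n\geq3$ and $F\cap V=\emptyset$.

\section{Automata and Random Words}
\label{sec random}

We use the martingale form of Hoeffding's inequality \cite{H63}.
If $\xi_1,\ldots,\xi_\ell$ take values in $[0,1]$ and are adapted to a filtration $({\cal F}_t)$,
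and $\Sigma=\sum_t(\xi_t-\E[\xi_t\mid{\cal F}_{t-1}])$,
then each of the events $\{\Sigma\geq\eta\ell\}$ and $\{\Sigma\leq-\eta\ell\}$ has probability at most $\exp(-2\eta^2\ell)$,
for every $\eta>0$.

\subsection{A lower bound on equilibrium payoffs}

\begin{lemma}
\label{lem necessity}
If $M(c)$ are $c$-BCC equilibria, then $\liminf_{c\to0}U_i^c(M(c))\geq w_i$ for every $i$.
In particular, every BCC equilibrium payoff lies in $F\cap\overline V$.
\end{lemma}

\begin{proof}
A one-state automaton secures $-c$, so no automaton used in equilibrium has more than $1+1/c$ states.
Let player $i$ draw $\ell=\lceil c^{-1/2}\rceil$ actions independently from a mixed action that guarantees $w_i$,
and repeat them cyclically, using $\ell$ states.

Fix $\eta>0$ and the pure automata of the others, which have at most $(1+1/c)^{n-1}$ joint states.
Start them from a fixed joint state, and consider one pass through the $\ell$ actions.
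Each stage payoff has conditional expectation at least $w_i$,
so the average is below $w_i-\eta$ with probability at most $\exp(-2\eta^2\ell)$.
If this happens for no joint state, the long-run average is at least $w_i-\eta$. Therefore
\[ U_i^c(M(c))\geq w_i-\eta-(1+1/c)^{n-1}\exp(-2\eta^2\ell)-c\ell, \]
and the right-hand side tends to $w_i-\eta$.
Finally, a BCC equilibrium payoff is the limit of $\gamma(M(c))$, and so it is feasible.
\end{proof}

\subsection{Libraries}

Let $\psi:A\to[0,1]$, and let $b\in(A_{-i})^\ell$ be a word of inputs for player $i$.
The {\em $\psi$-score} of an automaton $P_i$ on $b$ is the average of $\psi$ over the $\ell$ stages in which $P_i$ plays against $b$,
maximized over the state from which $P_i$ starts.

\begin{lemma}
\label{lem library}
Let $\mu^1,\ldots,\mu^\ell\in\Delta(A_{-i})$ and $\rho=\frac1\ell\sum_t\max_{a_i}\psi(a_i,\mu^t)$.
Let $Z$ be a finite set, and let $\eta>0$ and the positive integer $S$ satisfy $\ln(S|Z|)\leq\eta^2\ell$.
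There are words $b(z)\in\prod_t{\rm supp}(\mu^t)$, $z\in Z$, with the following property.
For every $P_i$ with $|P_i|\leq S$, the number of $z$ for which the $\psi$-score of $P_i$ on $b(z)$ exceeds $\rho+\eta$ is at most
\[ J=\frac{S\ln\left(|A_i|S^{|A_{-i}|}\right)}{\eta^2\ell}. \]
\end{lemma}

\begin{proof}
Adding states cannot lower a score, so we consider automata with exactly $S$ states.
Disregarding the initial state, there are $(|A_i|S^{|A_{-i}|})^S=\exp(\eta^2\ell J)$ of them.
Draw the words independently from $\mu^1\otimes\cdots\otimes\mu^\ell$.
A given automaton scores above $\rho+\eta$ on a given word with probability at most $S\exp(-2\eta^2\ell)$.
The probability that some automaton does so on $k=\lfloor J\rfloor+1$ words is thus at most
\[ \exp(\eta^2\ell J)\left(|Z|S\exp(-2\eta^2\ell)\right)^k\leq \exp\left(\eta^2\ell(J-k)\right)<1. \]
Hence a suitable choice of words exists.
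\end{proof}

\section{BCC Equilibria in Two-Player Games}
\label{sec two}

Here we prove Proposition \ref{prop main} for $n=2$.
We define the equilibrium play (Section \ref{sec play}),
and bound from below the number of states needed to follow it with a given probability (Section \ref{sec complexity}).
We then build mixed automata that attain the bound (Section \ref{sec automata}),
show that they punish departures from the play (Section \ref{sec punish}),
and combine the two estimates (Section \ref{sec equilibrium}).

\subsection{Notation}
\label{sec notation}

The notation of this subsection is used for every $n$.
Write $A_j=\{0,1,\ldots,r_j-1\}$ and $r=\max_jr_j$.
A {\em letter} is an element $e$ of $\{0,\ldots,r-1\}$. It is played as the action profile
\[ \overline e=\left(\min\{e,r_j-1\}\right)_{j\in I}. \]
Distinct letters give distinct profiles.
For a word $W$, we denote its length by $|W|$ and the corresponding sequence of profiles by $\overline W$.
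As in \cite{HS}, $+$ stands for concatenation of plays and $k\times a$ for $k$ repetitions of $a$.

A profile is an {\em echo} for player $j$ if it equals $\overline e$ for some $e<r_j$.
An echo for $j$ is determined by the action of $j$.
Hence, in each state of an automaton of $j$, exactly one input produces an echo;
we call the corresponding transition the {\em echo transition}.
A profile that has both a zero and a nonzero coordinate is an echo for no player.
The {\em break} is the two-stage play
\[ \beta=(1,1,\ldots,1)+(1,0,\ldots,0). \]
For every player, it interrupts both a run of zeros and a run of echoes.

Fix a power of two $D\geq(n+3)/\ep$, so large that there is a play $\omega_0$ of length $D$ that starts with $\beta$
and whose average payoff $x^*$ satisfies $\|x^*-x\|_\infty\leq\ep$. Then
\begin{equation}
\label{eq target}
x_i^*\geq w_i+4\ep\quad\hbox{for all }i.
\end{equation}
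A word is {\em admissible} if it does not contain $D+1$ consecutive zeros.
For $s=r,r-1,\ldots,2$ we define an integer $D_s$ and a word $R_s$, in this order. Put
\[ D_s=D+4+\sum_{s<t\leq r}|R_t|. \]
To obtain $R_s$, list all admissible words of length $D_s$ over $\{0,\ldots,s-1\}$,
put the letter $s-1$ before and after each of them, and concatenate.
Any concatenation of the words $R_s$ is admissible.

None of these objects depends on $c$.
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $c\to0$, with these objects fixed.
They are uniform over the deviating automata that we consider.

\subsection{The Equilibrium Play}
\label{sec play}

For the rest of this section $n=2$ and $\{i,j\}=\{1,2\}$.
Given $c$, let $d$ be the least positive integer for which
\[ K=2^d,\qquad L=K^r,\qquad S=\lceil K^{3/2}L\rceil \]
satisfy $S\geq2/c$.
Then $d\to\infty$ and $cS=O(1)$.
We assume that $c$ is small, and in particular that $K\geq2D$.

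Let $\mu_i\in\Delta(A_j)$ attain the minimum in the definition of $w_i$.
By taking a vertex solution of this linear program, we may assume that its support has at most $\min\{r_1,r_2\}$ elements.
We take the actions to be labelled so that this support lies in $\{0,\ldots,\min\{r_1,r_2\}-1\}$.

A {\em key} is a pair $z=(z_1,z_2)$ of strings in $\{0,1\}^d$, so there are $K^2$ keys.
For each $i$ we apply Lemma \ref{lem library} twice, with $Z$ the set of keys.
Its hypothesis holds for small $c$, since $\ln(S|Z|)=O(d)$.
\begin{itemize}
\item The {\em punishing words} $b_i(z)$ have length $L$.
Take $\psi=u_i$ and $\eta=\ep$.
Let $\mu^t$ be the action 1 if $t\equiv1\pmod D$, and $\mu_i$ otherwise.
Then $\rho\leq w_i+1/D$.
\item The {\em passwords} $\pi_i(z)$ have length $L/D$.
Take $\psi$ to be the indicator of $a_1=a_2$, and $\eta=1/8$.
Let $\mu^t$ be the action 1 for odd $t$, and uniform on $\{0,1\}$ for even $t$.
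Then $\rho=3/4$.
\end{itemize}
We say that $P_i$ {\em cracks} $z$ if its score on $b_i(z)$ exceeds $w_i+1/D+\ep$, or if its score on $\pi_i(z)$ is 1.
By Lemma \ref{lem library},
\begin{equation}
\label{eq crack}
\hbox{if $|P_i|\leq S$, then $P_i$ cracks $O(K^{3/2}d)=o(K^2)$ keys.}
\end{equation}

For $s=r,r-1,\ldots,2$, let $X_s$ consist of $DN_s$ consecutive copies of $R_s$, where
\begin{equation}
\label{eq N}
N_s=K\Big(6d+D+2+\sum_{s<t\leq r}|X_t|\Big)+D.
\end{equation}
By downward induction $|X_s|=O(K^{r-s+1}d)$, which is $O(L)$. Define
\[ W(z)=X_r\,X_{r-1}\cdots X_2\;b_1(z)\,\pi_1(z)\,b_2(z)\,\pi_2(z)\;1\,0. \]
Let $z^k=(z_1^k,z_2^k)$ be the pair of $k$'th bits of $z$, and let $\oplus$ be addition modulo 2.
The play associated with $z$ is
\begin{align*}
\omega(z)={}&\underbrace{\beta+\sum_{k=1}^d(z^k+\beta)}_{\hbox{Opening}}
+\underbrace{\overline{W(z)}}_{\hbox{Recital}}\\
&+\underbrace{D\times\overline0+\sum_{k=1}^d\Big(\beta+\overline{z_1^k\oplus z_2^k}\Big)}_{\hbox{Closing}}
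+\underbrace{\omega_0+\omega_0+\cdots}_{\hbox{Regular}}.
\end{align*}
Thus in $d$ stages of the opening each player is free to announce 0 or 1, and all other actions are prescribed.
We call this rule the {\em protocol}, and an action that it does not allow a {\em violation}.
Every play that follows the protocol has long-run average payoff $x^*$.

Let $W_j(z)$ be the suffix of $W(z)$ that begins with $X_{r_j}$.
All its letters are smaller than $r_j$, so they are played as echoes for $j$.
Its length $H_j$ does not depend on $z$. Set
\[ m_j=KH_j. \]
This will be the size of the automaton of player $j$.
Since $m_j=O(KL)$ and $cS=O(1)$,
\begin{equation}
\label{eq cost}
cm_j=O(K^{-1/2}).
\end{equation}

\subsection{The complexity of the protocol}
\label{sec complexity}

Fix $P_i$.
Call $y\in\{0,1\}^d$ {\em good} if $P_i$ never commits a violation against an opponent who follows the protocol and announces $y$.

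\begin{lemma}
\label{lem count}
If $G$ strings are good, then $|P_i|\geq GH_i$.
\end{lemma}

\begin{proof}
For a good $y$, with resulting key $z$, and for $1\leq t\leq H_i$,
let $q(y,t)$ be the state in which $P_i$ plays the $t$'th letter of $W_i(z)$.
We show that these states are distinct.

Take $(y,t)\neq(y',t')$, with keys $z$ and $z'$, and compare the continuations of the two plays from these points on.
It suffices to show that they differ, and that at the first difference both profiles are echoes for $i$.
Indeed, $P_i$ then plays two different actions after receiving the same inputs, so it started from different states.

Suppose that $t>t'$.
The first $H_i-t+1+D$ stages of both continuations are echoes for $i$.
In the first continuation the corresponding word ends with $D+1$ zeros.
In the second it is a block of consecutive letters in the word formed by $W_i(z')$ and $D-1$ further zeros, and that word is admissible.
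So the continuations differ within these stages.
The case $t<t'$ is symmetric.

Suppose that $t=t'$, and let $k$ be the first coordinate in which $y$ and $y'$ differ.
The $k$'th bit that $P_i$ announces is the same in both plays.
Hence the bit $z_1^k\oplus z_2^k$ is different, and so are the closing phases.
Until the end of the closing phase the two continuations have their breaks at the same stages,
and all their other profiles are echoes for $i$.
\end{proof}

\subsection{An automaton $M_j$ for player $j$}
\label{sec automata}

We first describe a machine that follows the protocol but has too many states,
and then fold it into $m_j$ states.

\subsubsection{Step 1: The blueprint.}

Player $j$ draws a function $\varphi_j$ from the binary strings of length less than $d$ to $\{0,1\}$, with independent uniform values.
Her $k$'th bit is the value of $\varphi_j$ at the first $k-1$ bits of the opponent.
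Each announcement $y\in\{0,1\}^d$ of the opponent thus determines a key $z(y)$.

The {\em blueprint} is an automaton with a partially defined transition function $\widehat g$.
It has one state for each history along the plays $\omega(z(y))$ after which the next stage still precedes the regular phase,
and one state for each position in $\omega_0$.
It plays the action called for by the protocol and by $\varphi_j$.
Its transitions keep track of the history, and later of the position in $\omega_0$.
They are defined exactly for the inputs that the protocol allows.

The states that play the letters of $W_j(z(y))$ form {\em row} $y$.
We call the $m_j$ states in the $K$ rows {\em real}, and all other states {\em virtual}.
The opening and the closing together last $6d+D+2$ stages,
so by (\ref{eq N}) there are at most $N_{r_j}$ virtual states.
We need three properties.
\begin{enumerate}
\item[(B1)] The outputs along any path of transitions through virtual states form an admissible word.
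\item[(B2)] No echo transition leads from a virtual state to a real state.
\item[(B3)] Along the protocol, the blueprint makes at most $D_{r_j}-3$ consecutive echo transitions out of virtual states.
\end{enumerate}
For (B1), note that nonzero letters are played as nonzero actions,
that each $R_s$ begins and ends with a nonzero letter,
and that the breaks limit all other runs of zeros in virtual states to length $D$.
For (B2), the stage that precedes a row is the second stage of a break if $r_j=r$,
and otherwise it is the last letter of $X_{r_j+1}$, which is $r_j$.
Neither is an echo for $j$.
For (B3), the breaks limit these runs to length $D+1$ outside the recital.
In $X_s$ with $s>r_j$, every copy of $R_s$ ends with the letter $s-1\geq r_j$, so the runs there are shorter than $|R_s|$.

\subsubsection{Step 2: Placing the virtual states.}

Player $j$ draws a {\em home row} $y^*$ uniformly from $\{0,1\}^d$. Put $z^*=z(y^*)$.
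The outputs of the home row begin with $X_{r_j}$, which we divide into $N_{r_j}$ groups of $D$ copies of $R_{r_j}$.
Assign distinct groups to the virtual states by a fixed rule.
In each group, player $j$ {\em selects} one of the $D$ copies uniformly.
The function $\varphi_j$, the home row and all the selections are independent.

Let $q$ be a virtual state.
Let $q=q^1,q^2,\ldots,q^k$ be the longest sequence with $k\leq D_{r_j}$
in which each state is reached from the previous one by the echo transition of the blueprint.
By (B2) these states are virtual.
By (B1) their outputs form an admissible word, which remains admissible when padded with 1's to length $D_{r_j}$.
Hence this word occurs in $R_{r_j}$.
The {\em segment} of $q$ consists of the $k$ consecutive states of the home row that play its first occurrence
in the selected copy of the group of $q$.

Different segments are disjoint.
A real state that belongs to a segment is a {\em host}.
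The $l$'th state of the segment of $q$ {\em stands for} $q^l$, and has the same output as $q^l$.
A real state that is not a host stands for itself.
Let $\iota(q)$ be the first state of the segment of $q$ if $q$ is virtual, and let $\iota(q)=q$ if $q$ is real.

\subsubsection{Step 3: Transitions.}

The automaton $P_j$ has the real states only, with their outputs in the blueprint.
It starts at the image under $\iota$ of the initial state of the blueprint.
Call the state of the home row that plays the first letter of $b_i(z^*)$ the {\em gate}.
\begin{enumerate}
\item[(T1)] On the input $a$ that produces an echo, a state $q$ moves to $\iota(\widehat g(q,a))$.
Unless $q$ is last in its row, this is the next state in the row.
\item[(T2)] On any other input $a$, a state that stands for $q$ moves to $\iota(\widehat g(q,a))$, if $\widehat g(q,a)$ is defined.
\item[(T3)] The $L$ states of the home row that play $b_i(z^*)$ move to the next state in the row on every input.
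All remaining transitions lead to the gate.
\end{enumerate}
The $L$ states in (T3) are not hosts, so the rules are consistent.
Let $M_j$ be the distribution of $P_j$. It is a mixed automaton of size $m_j$.

\begin{lemma}
\label{lem track}
Consider a sequence of inputs along which the transitions of the blueprint are defined. Suppose that the blueprint
\begin{enumerate}
\item[(a)] makes at most $D_{r_j}-1$ consecutive echo transitions out of virtual states, and
\item[(b)] makes only echo transitions out of real states that are hosts.
\end{enumerate}
Then $P_j$ plays the same actions as the blueprint.
More precisely, when the blueprint is in a real state, $P_j$ is in the same state.
When the blueprint is in a virtual state, and its current run of echo transitions out of virtual states
began at $q$ and has length $l-1\geq0$, then $P_j$ is in the $l$'th state of the segment of $q$.
\end{lemma}

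\begin{proof}
We argue by induction on the stage; the claim holds at the outset.
If the blueprint moves from a real state to $q'$, then $P_j$ moves to $\iota(q')$, either by (T1) or by (b) and (T2).
If it moves from a virtual state to $q'$ on a non-echo, then $P_j$ moves to $\iota(q')$ by (T2).
If it makes an echo transition from the virtual state $q^l$, then $l<D_{r_j}$ by (a).
The segment of $q$ therefore has an $(l+1)$'th state, and $P_j$ moves to it by (T1).
\end{proof}

By (B3) and Lemma \ref{lem track}, $P_j$ follows the protocol as long as the opponent does.
In particular $\gamma(M_1,M_2)=x^*$.
Moreover, against a fixed $P_i$, the play up to and including the first violation depends only on $\varphi_j$.
It carries no information about the home row or the selections.

\subsection{Violations are punished}
\label{sec punish}

\begin{lemma}
\label{lem punish}
The following holds for all sufficiently small $c$.
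Let $|P_i|\leq S$, and let $h$ be a history that has positive probability under $(P_i,M_j)$ and ends with the first violation.
Then $\E[\gamma_i(P_i,P_j)\mid h]\leq w_i+3\ep$.
\end{lemma}

\begin{proof}
All probabilities are conditional on $h$.
Let $y$ be the string of bits that player $i$ announced before the violation, padded with zeros to length $d$.
The occurrence of $h$ is determined by the values of $\varphi_j$ at prefixes of $y$.
Let $B$ be the event that $y^*$ and $y$ agree in their first $\log_2D$ bits. Then $\prob(B)=1/D$.

\medskip\noindent\textbf{Step 1:} The probability that $B$ fails and $P_i$ cracks $z^*$ is $o(1)$.

Fix a value of $y^*$ for which $B$ fails.
The last $d-\log_2D$ bits of player $j$ in $z^*$ are values of $\varphi_j$ at distinct strings, none of which is a prefix of $y$.
They are therefore independent and uniform.
The bits of player $i$ in $z^*$ form the string $y^*$ itself, which is uniform. So for every key $z$,
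\[ \prob(z^*=z\hbox{ and $B$ fails})\leq\frac1K\cdot\frac DK. \]
The claim follows from (\ref{eq crack}).

\medskip\noindent\textbf{Step 2:} The probability that $B$ fails and $P_j$ does not reach the gate after $h$ is at most $1/D$.

Fix $\varphi_j$, and fix $y^*$ for which $B$ fails.
Consider the state of the blueprint at the stage of the violation.
If it is real, it lies in row $y\neq y^*$ and the violation is not an echo, so $P_j$ moves to the gate.
If it is virtual and the violation is not an echo for $j$, then (T2) does not apply, and again $P_j$ moves to the gate.

In the remaining case the state is virtual and the violation is an echo for $j$.
By Lemma \ref{lem track}, $P_j$ is in the segment of a state $q$ that does not depend on the selections.
It is in the last state of this segment, because the echo transition of the blueprint is undefined.
From there it advances along the home row for as long as echoes continue.
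Either it arrives at the gate in this way, or a first non-echo occurs at some state $p$ that lies after the segment of $q$ and before the gate.
If $p$ is not a host, $P_j$ moves from $p$ to the gate.

Condition also on the selection in the group of $q$.
The outputs along the home row do not depend on the selections, so it is now determined whether $p$ exists and which state it is.
The state $p$ can be a host only if it lies in the selected copy of another group, and this has probability at most $1/D$.

\medskip\noindent\textbf{Step 3:} If $P_j$ reaches the gate and $P_i$ does not crack $z^*$, then $\gamma_i\leq w_i+\ep+2/D$.

From the gate, $P_j$ plays $b_i(z^*)$ whatever its inputs are.
In these $L$ stages the average payoff of player $i$ is at most $w_i+1/D+\ep$.
Then $P_j$ starts to play $\pi_i(z^*)$.
There is no state from which $P_i$ matches this whole word.
Hence a non-echo occurs within $L/D$ stages, and $P_j$ returns to the gate.
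The same pattern repeats forever, and the claim follows.

\medskip
Altogether, the conditional expected payoff is at most $w_i+\ep+4/D+o(1)$, and $4/D\leq\ep$.
\end{proof}

\subsection{$(M_1,M_2)$ is a $c$-BCC Equilibrium}
\label{sec equilibrium}

By (\ref{eq cost}) we have $cm_i\leq\ep$ for small $c$.
The utility of player $i$ under $(M_1,M_2)$ is $x_i^*-cm_i$, which is positive by (\ref{eq target}).
An automaton with more than $S$ states costs more than 2, so it is not a profitable deviation.

Let $|P_i|\leq S$, and let $\delta$ be the probability that $P_i$ commits a violation against $M_j$.
For each good $y$, the play in which player $j$ announces $y$ occurs exactly when $\varphi_j$ takes given values at $d$ distinct strings.
This has probability $1/K$.
Hence $(1-\delta)K$ strings are good, and Lemma \ref{lem count} gives $|P_i|\geq(1-\delta)m_i$.
By Lemma \ref{lem punish} and (\ref{eq target}),
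\begin{align*}
U_i^c(P_i,M_j)&\leq(1-\delta)x_i^*+\delta(w_i+3\ep)-c(1-\delta)m_i\\
&\leq x_i^*-cm_i-\delta(\ep-cm_i)\\
&\leq x_i^*-cm_i.
\end{align*}
This proves Proposition \ref{prop main} for $n=2$.

\section{The General Case}
\label{sec general}

Let $n\geq3$, and keep the notation of Section \ref{sec notation}.
The obstacle noted in \cite{HS} is that a player needs a different punishment for each opponent,
while all her states must be used on the equilibrium path.
We overcome it by making all punishing states virtual.
This is possible because two punishers can interrupt a run of echoes whatever the deviator does,
so that Lemma \ref{lem track} remains in force throughout the punishment.
Passwords are no longer needed, and keys are announced only after a violation.

Let $d$ be the least positive integer for which
\[ K=L=2^d,\qquad S=\lceil K^{n-3/2}L\rceil \]
satisfy $S\geq2/c$. Again $cS=O(1)$, and $D$ divides $L$ when $c$ is small.

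\subsection{The punishment of player $i$}

The players other than $i$ are the {\em punishers}.
An {\em $i$-break} lasts two stages.
In the first, all punishers play 1.
In the second, the punisher with the lowest index plays 1 and the others play 0.
Since $n\geq3$, the second stage is an echo for no player, regardless of the action of $i$.

Each player $j$ draws a string $\theta_j\in\{0,1\}^d$ uniformly.
The key against player $i$ is $\theta_{-i}=(\theta_j)_{j\neq i}$, which is uniform on a set of size $K^{n-1}$.
Apply Lemma \ref{lem library} to this set, with $\ell=L$, $\psi=u_i$ and $\eta=\ep$.
For $t\equiv1,2\pmod D$ let $\mu^t$ be the corresponding stage of the $i$-break,
and for other $t$ let $\mu^t\in\Delta(A_{-i})$ attain the minimum in the definition of $w_i$.
We obtain words $b_i(\theta_{-i})\in(A_{-i})^L$.
Say that $P_i$ {\em cracks} a key if its score on the corresponding word exceeds $w_i+2/D+\ep$. Then
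\begin{equation}
\label{eq crack n}
\hbox{if $|P_i|\leq S$, then $P_i$ cracks $O(K^{n-3/2}d)=o(K^{n-1})$ keys.}
\end{equation}

The punishment runs as follows.
For $k=1,\ldots,d$, the punishers play an $i$-break, and then each punisher $j$ plays the $k$'th bit of $\theta_j$.
After that they repeat $b_i(\theta_{-i})$ forever, each playing her own coordinate.

Punisher $j$ needs at most $K^{n-2}(3d+L)$ states for this.
A state records the current position and the bits announced so far by the other $n-2$ punishers,
where a nonzero action is read as 1 and all other input is ignored.
Her own string $\theta_j$ is built into the outputs and takes no states.
This saving of a factor $K$ is the advantage that the punishers have over the deviator.

\subsection{The equilibrium play and its complexity}

For $s=r,\ldots,2$ let $X_s$ consist of $DN_s$ copies of $R_s$, where now
\[ N_s=2D+2+\sum_{s<t\leq r}|X_t|+(n-1)K^{n-2}(3d+L). \]
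Put $W=X_r\cdots X_2\,1\,0$. The protocol consists of the single play
\[ \omega^*=\beta+\overline W+D\times\overline0+\omega_0+\omega_0+\cdots. \]
Let $W_j$ be the suffix of $W$ that begins with $X_{r_j}$, and let $m_j=|W_j|$.
Then $m_j=O(K^{n-2}L)$, so that $cm_j=O(K^{-1/2})$.

An automaton of player $i$ that follows $\omega^*$ when the others do has at least $m_i$ states.
Indeed, the case $t>t'$ in the proof of Lemma \ref{lem count} applies without change,
and shows that the states in which it plays the letters of $W_i$ are distinct.

\subsection{The automata}

The blueprint of player $j$ has one state for each stage of $\omega^*$ before the regular phase,
and one for each position in $\omega_0$, with the transitions that follow $\omega^*$.
It also has the punishing states against each $i\neq j$.
From every non-punishing state, an input in which player $i$ alone departs from $\omega^*$
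leads to the first punishing state against $i$.
The real states are the $m_j$ states that play $W_j$. They form a single row, which is the home row.
There are at most $N_{r_j}$ virtual states.

Properties (B1)--(B3) hold for the same reasons as before.
For (B1) we add that in a punishment player $j$ starts by playing 1, and plays 1 at least once in any $D$ consecutive stages.
For (B2) we add that the blueprint never leaves the punishing states.
We can therefore place the virtual states as in Step 2 of Section \ref{sec automata},
and define the initial state and the transitions (T1) and (T2) as in Step 3.
In place of (T3), all remaining transitions are self-loops.
Let $M_j$ be the resulting mixed automaton, whose size is $m_j$.
By Lemma \ref{lem track} the profile $M$ generates $\omega^*$, so $\gamma(M)=x^*$.

Suppose that all players other than $i$ follow their blueprints, while $i$ plays arbitrarily.
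We claim that condition (a) of Lemma \ref{lem track} holds for every $j\neq i$.
Before the first violation, runs of echo transitions out of virtual states have length at most $D_{r_j}-3$, by (B3).
The last of these runs can be prolonged by at most two stages, namely the violation and the first stage of the $i$-break that follows it.
All later runs lie between the second stages of successive $i$-breaks, so they are shorter than $D$.

\subsection{$M$ is a $c$-BCC Equilibrium}

Let $c$ be so small that $cm_i\leq\ep$ for all $i$.
As in Section \ref{sec equilibrium}, it suffices to consider a deviation $P_i$ with $|P_i|\leq S$.
If $P_i$ follows $\omega^*$, then it earns $x_i^*$ and has at least $m_i$ states, so it is not profitable.

Otherwise $P_i$ commits a first violation, at a stage that does not depend on the random choices of the others.
For $j\neq i$, condition (b) of Lemma \ref{lem track} can fail only at this stage,
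and only if the blueprint of $j$ is then in a real state that lies in a selected copy of $R_{r_j}$.
This has probability at most $1/D$.
Thus, outside an event of probability at most $(n-1)/D$, all punishers play as their blueprints do forever.
They announce $\theta_{-i}$ and then repeat $b_i(\theta_{-i})$.
By (\ref{eq crack n}), the probability that $P_i$ cracks this key is $o(1)$.
Consequently, for small $c$,
\[ U_i^c(P_i,M_{-i})\leq w_i+\frac2D+\ep+\frac{n-1}D+o(1)\leq w_i+3\ep\leq x_i^*-cm_i. \]
Hence $M$ is a $c$-BCC equilibrium.
This completes the proof of Proposition \ref{prop main}, and with it the proof of Theorem \ref{th main}.

\end{document}
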